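# A Short Proof of the $m$-convexity of Smooth Crossed Products by Lie Groups

Claude

*Autonomous unpublished manuscript*

## Abstract

Let a Lie group $G$, possibly disconnected, act on a Fréchet algebra $A$, and let $\sigma$ be a scale on $G$. Schweitzer gave growth conditions under which the smooth $\sigma$-rapidly vanishing functions from $G$ to $A$ form an $m$-convex Fréchet algebra $G\rtimes^\sigma A$. He proved this by estimating convolution products of arbitrary length. We prove it under the same growth conditions by estimating a product of two functions. We also recover the involution, and the density of $G\rtimes^\sigma A$ in $L^1(G,B)$ when $A$ is dense in a C\*-algebra $B$.

## Contents

- §0. Introduction
- §1. Submultiplicative Scales
- §2. The Convolution Estimate
- §3. $m$-convexity
- §4. The Involution
- Appendix. Completeness and Cutoff Functions

## §0 Introduction

Let $\alpha$ be an action of a Lie group $G$ on a Fréchet algebra $A$, and let $\sigma\ge1$ be a Borel function on $G$. The smooth crossed product $G\rtimes^\sigma A$ consists of the smooth functions from $G$ to $A$ whose derivatives are integrable against every power of $\sigma$. The main theorem of Schweitzer's paper [Sc 1, Thm 3.1.7] gives conditions under which this convolution algebra is *$m$-convex*, meaning that submultiplicative seminorms define its topology.

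The proof there reduces to Banach coefficients, bounds $f_1*\cdots*f_n$ with constants at most exponential in $n$, and applies a criterion from [MRZ]. The theorem has two alternative hypotheses, a bound on $\mathrm{Ad}$ or differentiability of the action. The computation is written out for the first.

We show that long products are unnecessary. The hypothesis on $\sigma$ allows us to replace it by a submultiplicative scale without changing the algebra (§1). After this replacement, the estimate that proves continuity of convolution (§2) takes the form
$$N(f*h)\le M(f)\,N(h),\tag{0.1}$$
with the same seminorm $N$ on both sides. So left multiplication by $f$ is bounded for $N$. Since operator norms are submultiplicative, $m$-convexity follows under either hypothesis (§3). In §4 we treat the involution and density. No result of [Sc 1] is assumed. In particular, the appendix proves completeness directly, where [Sc 1] uses the Dixmier–Malliavin theorem.

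Two points in the original statement need care. First, the convolution integral must exist, and Definition 2.1 makes this tacit assumption explicit. Second, the theorem also describes $G\rtimes^\sigma A$ as a projective limit of crossed products with Banach coefficients. We prove this identification, but without the bound on $\mathrm{Ad}$ the terms of the limit need not be algebras (Example 3.5).

We turn to earlier work. That (0.1) implies $m$-convexity goes back to Michael [Mi, Prop 4.3], and our proof of it is the classical renorming by the regular representation. Schweitzer mentions this route for the group algebras of Jolissaint and Rader [Sc 1, Remarks 6.16, 6.18]. The closest precedent is Pirkovskii's use of the criterion for analytic smash products [Pi 1, Cor 1.3], [Pi 2, §5].

Our estimate (2.9) is essentially [Sc 1, (2.2.7)], and continuity of convolution for differentiable actions is treated in [Sc 2, §6]. The covariant action used below is standard; compare [Sc 3, §5] and, for $G=\mathbb R$, [Ko, §2.2]. The infimum in §1 is a variant of the usual weighted word length. What we add is the observation that these devices reduce the whole theorem to (0.1). Later papers such as [PS] and [Ko] quote the theorem, and we know of no other proof in this generality.

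Groups are locally compact and Hausdorff, with left Haar measure. Fréchet algebras are complex and have jointly continuous multiplication. The letters $p,q$ denote continuous seminorms on $A$. Constants $C$ may change from line to line, but do not depend on the group elements, algebra elements or functions being estimated. Vector-valued functions are called measurable if they are almost everywhere limits of sequences of step functions, and integrals are Bochner integrals.

## §1 Submultiplicative Scales

We recall the growth conditions on scales, and show that the stronger one amounts to submultiplicativity.

**Definition 1.1.** A *scale* on $G$ is a Borel function $\sigma\colon G\to[1,\infty)$. (A nonnegative scale in the sense of [Sc 1] is replaced by $\max(1,\sigma)$.) Two scales are *equivalent* if each is bounded by a constant times a power of the other. We call $\sigma$ *sub-polynomial* if, for some $C$ and $l$,
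$$\sigma(xy)\le C\sigma(x)^l\sigma(y)^l,\tag{1.2}$$
and *$m$-sub-polynomial* if, for some $C$ and $l$ independent of $n$,
$$\sigma(x_1\cdots x_n)\le C^n\sigma(x_1)^l\cdots\sigma(x_n)^l,\qquad n\ge1.\tag{1.3}$$
Put $\sigma_-(x)=\sigma(x^{-1})$. On a Lie group, $\sigma$ *bounds $\mathrm{Ad}$* if $\|\mathrm{Ad}_x\|\le C\sigma(x)^d$ for some $C$ and $d$.

Every condition and function space in this paper depends only on the equivalence class of $\sigma$.

**Lemma 1.4.** *A sub-polynomial scale is bounded on compact sets. An $m$-sub-polynomial scale is equivalent to a scale $w$ with $w(xy)\le w(x)w(y)$.*

*Proof.* Some set $\{\sigma\le n\}$ contains a relatively compact Borel set $E$ of positive measure. The function $1_E*1_E$ is continuous and nonzero, so $EE$ has an interior point (this is Steinhaus's argument). By (1.2), $\sigma$ is bounded on each translate of $EE$. Finitely many translates cover any compact set.

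Now assume (1.3). Let $V$ be a relatively compact open neighborhood of the identity, put $K=C^2\sup_V\sigma^l$, and define
$$w(g)=\inf\Bigl\{\,\prod_{i=1}^n K\sigma(x_i)^l\ :\ n\ge1,\ \ g\in x_1Vx_2V\cdots x_nV\Bigr\}.$$
Applying (1.3) to $g=x_1v_1\cdots x_nv_n$ gives $\sigma\le w$. Taking $n=1$ and $x_1=g$ gives $w\le K\sigma^l$. Concatenation gives $w(xy)\le w(x)w(y)$. Each set $\{w<t\}$ is a union of open sets $x_1V\cdots x_nV$, so $w$ is Borel. ∎

## §2 The Convolution Estimate

In this section we construct the crossed product, without assuming that $A$ is $m$-convex. The estimates obtained here are the only ones needed in §3.

**Definition 2.1.** An *action* of $G$ on a Fréchet algebra $A$ is a homomorphism $\alpha$ into the continuous automorphisms of $A$, such that $x\mapsto a\,\alpha_x(b)$ is measurable on compact sets for all $a,b\in A$. It is *$\sigma$-tempered* if for every $p$ there are $q$, $C$ and $d$ with
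$$p(\alpha_x(a))\le C\sigma(x)^d q(a).\tag{2.2}$$
An action of a Lie group is *differentiable* if every map $x\mapsto\alpha_x(a)$ is smooth.

Strong continuity is not required. The measurability condition is exactly what is needed for the integral (2.4) below to exist for all $f,h\in C_c(G)\otimes A$. In [Sc 1] the functions $x\mapsto p(\alpha_x(a))$ are assumed continuous for the defining seminorms, and the existence of the integral is taken for granted. We do not use that continuity. It would not suffice to define the integral: let $\mathbb R$ act on $M_2(\mathbb C)$ by conjugation with $\mathrm{diag}(1,\chi(x))$, where $\chi$ is a nonmeasurable unitary character.

**Definition 2.3.** Let $\sigma$ be bounded on compact sets. We write $L=L_1^\sigma(G,A)$ for the space of classes of measurable functions $f\colon G\to A$ for which all the seminorms
$$\|f\|_{p,k}=\int_G\sigma(g)^k\,p(f(g))\,dg,\qquad k=0,1,\dots$$
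are finite. By standard integration theory, $L$ is a Fréchet space in which $C_c(G)\otimes A$ is dense. Convolution is given by
$$(f*h)(g)=\int_G f(x)\,\alpha_x\bigl(h(x^{-1}g)\bigr)\,dx.\tag{2.4}$$

Suppose $G$ is a Lie group, and let $X_1,\dots,X_\nu$ be a basis of its Lie algebra. Put
$$(\lambda_sf)(g)=f(s^{-1}g),\qquad Xf=\tfrac d{dt}\lambda_{\exp tX}f\,\big|_{t=0},\qquad X^\gamma=X_1^{\gamma_1}\cdots X_\nu^{\gamma_\nu}.$$
We write $\mathcal S=\mathcal S_1^\sigma(G,A)$ for the space of smooth $f$ with every $X^\gamma f\in L$, topologized by
$$\|f\|_{p,k,n}=\sum_{|\gamma|\le n}\|X^\gamma f\|_{p,k}.$$
This is a Fréchet space in which $\mathcal D=C_c^\infty(G,A)$ is dense (Theorem A.1).

**Theorem 2.5** ([Sc 1, Thm 2.2.6]). *Let $\sigma$ be sub-polynomial and let $\alpha$ be $\sigma$-tempered. Then $L$ is a Fréchet algebra under convolution. So is $\mathcal S$, provided that $G$ is a Lie group and either*

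(a) *$\sigma_-$ bounds $\mathrm{Ad}$, or*

(b) *$\alpha$ is differentiable.*

Under these hypotheses, the algebra $\mathcal S$ is denoted by $G\rtimes^\sigma A$.

*Proof.* Given $p$, continuity of multiplication and (2.2) provide $q$ and $d$ such that
$$p(a\,\alpha_x(b))\le C\sigma(x)^d q(a)q(b).\tag{2.6}$$
Let $f,h\in L$. Approximating them by step functions shows that $(x,y)\mapsto f(x)\alpha_x(h(y))$ is measurable. Substituting $g=xy$ and using (1.2) and (2.6), we get
$$\|f*h\|_{p,k}\le\iint\sigma(xy)^k\,p\bigl(f(x)\alpha_x(h(y))\bigr)\,dy\,dx\le C\,\|f\|_{q,kl+d}\,\|h\|_{q,kl}.\tag{2.7}$$
By Fubini's theorem, $f*h$ exists almost everywhere and lies in $L$, and convolution is associative. So $L$ is a Fréchet algebra.

Now let $G$ be a Lie group and $f,h\in\mathcal D$. By Lemma 1.4 and (2.2), the $\alpha_x$ are equicontinuous for $x$ in a compact set. We may therefore differentiate (2.4) under the integral, and $f*h\in\mathcal D$. It suffices to show that this product on $\mathcal D$ is continuous for the topology of $\mathcal S$. It then extends to $\mathcal S$, and the extension is convolution because $\mathcal S$ injects continuously into $L$.

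*Case* (a). By the Poincaré–Birkhoff–Witt theorem,
$$X^\gamma\lambda_x=\lambda_x\,\mathrm{Ad}_{x^{-1}}(X^\gamma)=\sum_{|\beta|\le|\gamma|}c_{\gamma\beta}(x)\,\lambda_xX^\beta,\tag{2.8}$$
where each $c_{\gamma\beta}(x)$ is a polynomial in the entries of $\mathrm{Ad}_{x^{-1}}$. Hence
$$X^\gamma(f*h)=\sum_{|\beta|\le|\gamma|}(c_{\gamma\beta}f)*(X^\beta h).$$
By (a), each $|c_{\gamma\beta}|$ is at most a constant times a power of $\sigma$. Applying (2.7) to each term gives, for some $j$ depending on $p,k,n$,
$$\|f*h\|_{p,k,n}\le C\,\|f\|_{q,j}\,\|h\|_{q,kl,n}.\tag{2.9}$$

*Case* (b). The operators $\delta_X=\frac d{dt}\alpha_{\exp tX}|_{t=0}$ are continuous on $A$ by the Banach–Steinhaus theorem. Applied to the values of functions, they are continuous on $L$ and $\mathcal S$ and commute with the $X_i$. The covariant action $(U_sf)(g)=\alpha_s(f(s^{-1}g))$ has generators $D_X=X+\delta_X$, by the product rule. Let $D^I$ run through the words in $D_{X_1},\dots,D_{X_\nu}$, including the empty word, and put
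$$\|f\|'_{p,k,n}=\sum_{|I|\le n}\|D^If\|_{p,k}.$$
These seminorms are continuous on $\mathcal S$. They also define its topology. Indeed, since $X=D_X-\delta_X$ commutes with every $\delta_Y$, induction expresses $X^\gamma$ as a linear combination of operators $\delta_{Y_1}\cdots\delta_{Y_r}D^I$.

Left invariance of Haar measure gives $U_s(f*h)=(U_sf)*h$. Differentiating under the integral, we get $D^I(f*h)=(D^If)*h$. So (2.7) yields
$$\|f*h\|'_{p,k,n}\le C\,\|f\|'_{q,kl+d,n}\,\|h\|_{q,kl}.\tag{2.10}$$
This completes the proof. ∎

## §3 $m$-convexity

We now obtain the main theorem by taking $l=1$ and $q=p$ in the estimates of §2.

**Definition 3.1.** The action $\alpha$ is *$m$-$\sigma$-tempered* if the topology of $A$ is defined by submultiplicative seminorms $p_0,p_1,\dots$ such that (2.2) holds with $p=q=p_m$ for every $m$. Taking maxima, we may assume that the $p_m$ increase. Let $A_m$ be the Banach algebra obtained by completing $A/\ker p_m$, so that $A=\varprojlim A_m$. By continuity, $\alpha$ induces an $m$-$\sigma$-tempered action on each $A_m$.

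**Lemma 3.2** (compare [Mi, Prop 4.3], [Pi 1, Cor 1.3]). *Let the topology of an algebra be defined by a family of seminorms. Suppose that for each $N$ in the family there is a continuous seminorm $M$ with $N(fh)\le M(f)N(h)$ for all $f,h$. Then the algebra is $m$-convex.*

*Proof.* Put
$$\widetilde N(f)=\max\Bigl(N(f),\ \sup_{N(u)\le1}N(fu)\Bigr).$$
Since $N\le\widetilde N\le\max(N,M)$, the seminorms $\widetilde N$ define the topology. We have $N(fh)\le\widetilde N(f)N(h)$, by homogeneity if $N(h)\ne0$ and by hypothesis otherwise. Hence $N(fh)\le\widetilde N(f)\widetilde N(h)$, and for $N(u)\le1$,
$$N(fhu)\le\widetilde N(f)N(hu)\le\widetilde N(f)\widetilde N(h).$$
So $\widetilde N$ is submultiplicative. ∎

**Theorem 3.3** ([Sc 1, Thm 3.1.7]). *Let $\sigma$ be an $m$-sub-polynomial scale on a locally compact group $G$, and let $\alpha$ be an $m$-$\sigma$-tempered action of $G$ on a Fréchet algebra $A$.*

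1. *$L_1^\sigma(G,A)$ is an $m$-convex Fréchet algebra. It is the projective limit of the $m$-convex Fréchet algebras $L_1^\sigma(G,A_m)$.*
2. *If $G$ is a Lie group, and either $\sigma_-$ bounds $\mathrm{Ad}$ or $\alpha$ is differentiable, then $G\rtimes^\sigma A$ is an $m$-convex Fréchet algebra. It is the projective limit of the spaces $\mathcal S_1^\sigma(G,A_m)$. This is a limit of $m$-convex Fréchet algebras whenever the crossed products $G\rtimes^\sigma A_m$ are defined, in particular whenever $\sigma_-$ bounds $\mathrm{Ad}$.*

*Proof.* By Lemma 1.4 we may assume that $\sigma$ is submultiplicative, so (1.2) holds with $l=1$. For $p=p_m$, (2.6) holds with $q=p$. The estimates (2.7), (2.9) and (2.10) then give, respectively,
$$\begin{aligned}
\|f*h\|_{p,k}&\le C\,\|f\|_{p,k+d}\,\|h\|_{p,k},\\
\|f*h\|_{p,k,n}&\le C\,\|f\|_{p,j}\,\|h\|_{p,k,n},\\
\|f*h\|'_{p,k,n}&\le C\,\|f\|'_{p,k+d,n}\,\|h\|'_{p,k,n}.
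\end{aligned}\tag{3.4}$$
By Lemma 3.2, $L$ is $m$-convex, and so is $\mathcal S$ in both cases. The same argument applies to $A_m$ whenever it satisfies the hypotheses.

It remains to identify the limits. The natural map $L\to\varprojlim L_1^\sigma(G,A_m)$ preserves the defining seminorms, so it is an embedding with closed range. Its range is dense, because $C_c(G)\otimes A$ has dense image in every term. Thus it is an isomorphism. A compatible family of smooth functions $G\to A_m$ is the same thing as a smooth function $G\to A$, and again the seminorms agree. So $\mathcal S=\varprojlim\mathcal S_1^\sigma(G,A_m)$. These identifications respect convolution, since the maps $A\to A_m$ are equivariant homomorphisms. ∎

A differentiable action on $A$ need not be differentiable on $A_m$. The next example shows that the last sentence of (2) needs its qualification.

**Example 3.5.** Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, with Haar measure of mass one. Let $G=\mathbb T^2\rtimes\mathbb Z$, where $j\cdot(s,t)=(s,t+js)$, and let $\sigma\equiv1$. Take $A=C^\infty(\mathbb T)$, with
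$$\alpha_{(s,t,j)}(a)(\theta)=a(\theta+s),\qquad p_m(a)=\sum_{i\le m}\|a^{(i)}\|_\infty/i!.$$
The action is differentiable and preserves each submultiplicative norm $p_m$.

Fix $m$. For $r\ge1$, let $e_r$ be the function $e^{-ir4^r\theta}$ divided by its $p_m$-norm. Define
$$f(s,t,4^r)=2^{-r}e^{irt}\,1_A,\qquad h(s,t,0)=\sum_{r\ge1}2^{-r}e^{irt}e_r,$$
and let $f$ and $h$ vanish on all other components of $G$. The Lie algebra acts by $-\partial_s$ and $-\partial_t$, so $f,h\in\mathcal S_1^\sigma(G,A_m)$. We have
$$(s',t',j)^{-1}(s,t,j)=(s-s',\ t-t'-j(s-s'),\ 0),$$
so orthogonality of characters gives
$$(f*h)(s,t,4^r)=4^{-r}e^{ir(t-4^rs)}e_r.$$
On this component $\partial_s(f*h)$ has constant norm $r$, so it is not integrable over $G$. Thus none of the spaces $\mathcal S_1^\sigma(G,A_m)$ is closed under convolution.

To obtain a limit of algebras for every differentiable action, take instead as the $m$th term the Hausdorff completion of $\mathcal S$ in the seminorms $\|\cdot\|'_{p_m,k,n}$, $k,n\ge0$. By (3.4) and Lemma 3.2 it is an $m$-convex Fréchet algebra.

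## §4 The Involution

We show that the involution exchanges the covariant derivatives of §2 with derivatives from the right, and deduce that it is continuous.

Let $G$ be a Lie group and put $\Delta(g)=|\det\mathrm{Ad}_g|$, so that $\int\Delta(g)\varphi(g^{-1})\,dg=\int\varphi(g)\,dg$. If $A$ has a continuous involution which commutes with $\alpha$, put
$$f^*(g)=\Delta(g)\,\alpha_g\bigl(f(g^{-1})^*\bigr).$$

**Theorem 4.1.** *Let $\sigma$ be a sub-polynomial scale which bounds $\mathrm{Ad}$ and is equivalent to $\sigma_-$. Let $\alpha$ be a differentiable $\sigma$-tempered action by \*-automorphisms on a Fréchet \*-algebra $A$. Then $G\rtimes^\sigma A$ is a Fréchet \*-algebra.*

*Suppose also that $A$ is a dense \*-subalgebra of a C\*-algebra $B$, with continuous inclusion, and that $\alpha$ extends to a strongly continuous action on $B$. Then $G\rtimes^\sigma A$ is a dense \*-subalgebra of $L^1(G,B)$.*

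*Proof.* Substituting $g^{-1}$ for $g$, and using (2.2) and the equivalence of $\sigma$ with $\sigma_-$, we get $\|f^*\|_{p,k}\le C\|f\|_{q,j}$ for suitable $q$ and $j$. So $f\mapsto f^*$ is continuous on $L$. The usual changes of variable give $f^{**}=f$ and $(f*h)^*=h^**f^*$.

Let $f\in\mathcal D$. Then $f^*\in\mathcal D$ by the product rule. Put $(R_sf)(g)=\Delta(s)^{-1}f(gs)$. The definitions give $U_s(f^*)=(R_sf)^*$. Differentiating, we get $D_X(f^*)=(R_Xf)^*$, where
$$(R_Xf)(g)=-\operatorname{tr}(\mathrm{ad}\,X)\,f(g)-\bigl((\mathrm{Ad}_gX)f\bigr)(g).$$
The coordinates of $\mathrm{Ad}_gX$, and all their derivatives $X^\gamma$, are linear combinations of entries of $\mathrm{Ad}_g$. Since $\sigma$ bounds $\mathrm{Ad}$, the operator $R_X$ is continuous on $\mathcal S$. Therefore
$$\|D^I(f^*)\|_{p,k}=\|(R^If)^*\|_{p,k}\le C\,\|R^If\|_{q,j}$$
is bounded by a continuous seminorm of $f$ in $\mathcal S$. By density of $\mathcal D$, the involution of $L$ restricts to a continuous involution of $\mathcal S$.

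For the last assertion, $\mathcal S$ lies in $L^1(G,B)$ and contains the dense subspace $C_c^\infty(G)\otimes A$. ∎

**Corollary 4.2** ([Sc 1, Cor 4.9]). *Let $G\subseteq H$ be Lie groups with smooth inclusion. Let $H$ act strongly continuously by \*-automorphisms on a Fréchet \*-algebra $E$, and let $A$ be the set of smooth vectors. Assume that $\sigma$ is a scale on $G$, equivalent to $\sigma_-$, which bounds the adjoint action of $G$ on the Lie algebra of $H$.*

*If $\sigma$ is sub-polynomial and the action of $G$ on $E$ is $\sigma$-tempered, then $G\rtimes^\sigma A$ is a Fréchet \*-algebra. It is $m$-convex if $\sigma$ is $m$-sub-polynomial and that action is $m$-$\sigma$-tempered.*

*Proof.* We use the standard fact that the smooth vectors form a Fréchet space, on which $H$ acts differentiably, for the seminorms
$$p^{(n)}(a)=\sum_{|\gamma|\le n}p(\delta^\gamma a).$$
Here $p$ is a continuous seminorm on $E$, and $\delta^\gamma$ is formed from a basis of the Lie algebra of $H$. By the Leibniz rule $A$ is a Fréchet \*-algebra, and a constant multiple of $p^{(n)}$ is submultiplicative if $p$ is. Identity (2.8), for $H$ and with $\alpha$ in place of $\lambda$, shows that (2.2) for the pair $p,q$ implies (2.2) for the pair $p^{(n)},q^{(n)}$. Finally, $\sigma$ bounds $\mathrm{Ad}$ on the Lie algebra of $G$ by restriction. Apply Theorems 4.1 and 3.3. ∎

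## Appendix. Completeness and Cutoff Functions

We supply the two properties of $\mathcal S$ stated in Definition 2.3. Both arguments are standard, and neither involves the product or the action.

**Theorem A.1.** *If $\sigma$ is a scale on a Lie group $G$ which is bounded on compact sets, then $\mathcal S$ is complete and $\mathcal D$ is dense in $\mathcal S$.*

*Proof.* A smooth function $u\colon[0,1]\to A$ satisfies $p(u(t))\le\int_0^1p(u)+\int_0^1p(u')$. Apply this in each variable on a coordinate cube in $G$. There Haar measure has a smooth positive density, and the coordinate derivatives are combinations of the $X^\beta$ with smooth coefficients. Since $\sigma\ge1$, we obtain for each compact set $K$
$$\sup_K p(X^\gamma f)\le C\,\|f\|_{p,0,|\gamma|+\nu}.$$
A Cauchy sequence $(f_i)$ in $\mathcal S$ therefore converges locally uniformly, with all derivatives, to a smooth function $f$. Fatou's lemma gives
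$$\|f-f_i\|_{p,k,n}\le\liminf_j\|f_j-f_i\|_{p,k,n}.$$
So $f\in\mathcal S$ and $f_i\to f$.

For density, fix $\varphi\in C_c^\infty(G)$ with integral one. Given a relatively compact open set $Q$, put $K=(\operatorname{supp}\varphi)^{-1}\overline Q$ and $\chi=\varphi*1_K$. Then $\chi\in C_c^\infty(G)$ and $\chi=1$ on $Q$. Also $X^\gamma\chi=(X^\gamma\varphi)*1_K$ is bounded by $\int|X^\gamma\varphi|$, independently of $Q$. For $f\in\mathcal S$, the Leibniz rule gives
$$\|f-\chi f\|_{p,k,n}\le C\sum_{|\gamma|\le n}\int_{G\setminus Q}\sigma(g)^k\,p(X^\gamma f(g))\,dg,$$
with $C$ independent of $Q$. The right side tends to zero as $Q$ increases. ∎
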